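\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Pr{{\mathbb P}}
\def\eps{\varepsilon}
\def\coex{\mathscr{C}}
\def\G{\mathcal{G}}
\def\Tb{\overline T}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\begin{document}

\title{The two-type Richardson model in simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the two-type Richardson model, two infections compete for the sites of a graph. Ahlberg, Deijfen and Hoffman proved that infections of different intensities cannot both grow forever in the half-plane when they start side by side on its boundary. Amir, Elboim and Kozma recently ruled out such coexistence in the full plane. We rule it out for every finite initial configuration in the half-plane and, more generally, in every simply connected, one-ended proper subset of $\Z^2$ whose shortest paths wind less than logarithmically. The boundary may be arbitrarily rough, and the domain arbitrarily narrow. If the domain also contains a wedge, then coexistence is possible precisely when the intensities agree.
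\end{abstract}

\section{Introduction}

The two-type Richardson model, due to H\"aggstr\"om and Pemantle~\cite{HP98}, is a Markov process in which two infections spread over a graph. At time zero, two disjoint non-empty finite sets $A_1$ and $A_2$ carry infections of type~1 and type~2. Thereafter a site of type $i$ passes its infection to each healthy neighbor at rate $\lambda_i$, and no site ever changes type. Only the ratio of the intensities matters, and we take $\lambda_1=1$ and $\lambda_2=\lambda\ge1$. A type \emph{survives} if it infects infinitely many sites. The basic question is whether \emph{coexistence}, the event $\coex$ that both types survive, has positive probability.

H\"aggstr\"om and Pemantle conjectured that on $\Z^2$ this is so exactly when $\lambda=1$. They proved coexistence for $\lambda=1$ (see~\cite{GM05,Hof05} for higher dimensions), and later excluded it for all $\lambda$ outside a countable set~\cite{HP00}. Ahlberg, Deijfen and Hoffman~\cite{ADH20} proved the analogue of the conjecture in the half-plane $\Z\times\Z_+$, with $A_1=\{(0,0)\}$ and $A_2=\{(1,0)\}$. In that setting a surviving type~2 owns half of the boundary, and their proof depends on this. They left open the case where type~2 starts away from the boundary. Very recently Amir, Elboim and Kozma~\cite{AEK26} proved the conjecture on $\Z^2$, where the initial configuration is known to play no role~\cite{DH06a}. Since coexistence is not monotone in the graph, their theorem does not pass to subgraphs.

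Here we treat all finite initial configurations, and we replace the half-plane by a large class of domains. A \emph{domain} is an infinite connected set $D\subset\Z^2$, together with all nearest-neighbor edges between its sites. It is \emph{simply connected} if no cycle in $D$ surrounds a site outside $D$. It is \emph{one-ended} if the removal of any finite set leaves exactly one infinite component. To $D$ we associate a closed polygonal region $P\subset\R^2$: take the union of the edges of $D$ and of the unit squares with all four corners in $D$, and thicken it by $[-\frac13,\frac13]^2$. A curve in $P$ is \emph{taut} if it is a shortest curve in $P$ between its endpoints. Such a curve is polygonal, and its \emph{winding} is the sum of its signed turning angles. Let $w(n)$ be the supremum of the absolute winding over taut curves contained in the disc of radius $n$ about the origin.

A \emph{wedge} is the set of all lattice sites in an infinite sector of positive angle. The initial configuration is \emph{fertile} if there are two disjoint infinite paths that start in $A_1$ and $A_2$, respectively, and otherwise avoid $A_1\cup A_2$. This is clearly necessary for coexistence.

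\begin{thm}\label{thm:main}
Let $D\neq\Z^2$ be a simply connected one-ended domain such that
\begin{equation}\label{eq:wind}
\liminf_{n\to\infty}\frac{w(n)}{\log n}=0.
\end{equation}
Then $\Pr(\coex)=0$ on $D$ for every $\lambda>1$ and every finite initial configuration. If, in addition, $D$ contains a wedge and the initial configuration is fertile, then $\Pr(\coex)>0$ if and only if $\lambda=1$.
\end{thm}

The half-plane has $w\equiv0$, so the theorem answers the question left open in~\cite{ADH20}. More generally, a domain that meets each vertical line in an interval (possibly empty or unbounded) is simply connected and has $w\le\pi$, because the first coordinate is monotone along taut curves. This covers quadrants, half-planes of any slope, the slit plane, and every one-ended domain between the graphs of two arbitrary functions. Such domains need not have any symmetry or obey a shape theorem.

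Neither topological assumption can be dropped. In a two-sided strip the types may leave in opposite directions. For an example with holes, take the two coordinate axes of the first quadrant and, for each large $k$, join $(4^k,0)$ to $(0,4^k)$ by a zigzag path with length of order $16^k$. This domain is one-ended. Start one type on each axis. For any $\lambda$, with positive probability every zigzag takes longer to cross than either type needs to reach it along its own axis, and then the types coexist. Subtler examples with ladder graphs appear in~\cite{DH06b}.

We expect that~\eqref{eq:wind} is unnecessary, but we have not been able to remove it. For a given $\lambda>1$, the proof only requires the lower limit in~\eqref{eq:wind} to be smaller than a constant $c(\lambda)>0$. Heuristically, a new difficulty does arise at logarithmic winding. In a corridor shaped like a logarithmic spiral, the weaker type may take the inner lane and the stronger type an outer lane that is exactly $\lambda$ times as long. This balance appears to be unstable, but our arguments do not detect the instability.

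The proof uses the differentiability of the limit shape of exponential first passage percolation, which was established in a recent preprint of OpenAI~\cite{OAI26} and is accompanied there by a Lean formalization. The same preprint proves strict convexity, which is the input used in~\cite{AEK26}. We need strict convexity only for $\lambda=1$.

Define the \emph{lead} of a site as the time at which type~1 would have reached it in the absence of type~2, minus the time at which it is actually infected. For $\lambda>1$, the argument takes place at a large scale $n$ and has three steps.

\begin{description}
\item[Step (i)] At a scale that is a small power of $n$, one-type passage times increase at essentially full rate in the direction of the taut curves from a fixed point. Hence type~2 can follow any curve making a small angle with this direction without losing its lead.
\item[Step (ii)] Under~\eqref{eq:wind}, at least $n^{9/10}$ well separated curves of this kind cross the domain from right to left, and equally many cross it from left to right.
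\item[Step (iii)] A surviving type~2 meets all these curves, and with high probability it has a substantial lead at one curve from each family. It then follows the two curves to the boundary and shuts type~1 in.
\end{description}

Step~(iii) builds on the adaptive Mermin--Wagner argument of~\cite{AEK26}, where type~2 is perturbed while its whole front is narrow. We perturb it wherever it is close to type~1, and use planarity to bound the cost. The idea of applying fluctuation bounds at more than one scale, as we do in step~(i), goes back to Newman~\cite{New95} and is also used in~\cite{AEK26}. Geometric escape arguments for the stronger type were developed in~\cite{HP00,BS12}.

Section~2 collects notation and known estimates. The three steps are carried out in Sections~3, 4 and~5, and they are combined in Section~6, which also treats $\lambda=1$.

\section{Preliminaries}

Fix $D$ as in Theorem~\ref{thm:main}, and write $A=A_1\cup A_2$. Positive constants $c$ and $C$ may depend on $D$, $A_1$, $A_2$ and $\lambda$, but not on $n$. Lattice paths are self-avoiding, and $d$ denotes graph distance in $D$.

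Since $D\ne\Z^2$ is simply connected and one-ended, $P$ is homeomorphic to a closed half-plane. Orient $\partial P$ so that $P$ lies to its left, and fix a point $o$ in the interior of one of its sides. The parts of $\partial P$ after and before $o$ are the \emph{walls} $\partial_+$ and $\partial_-$. Let $\rho(x,y)$ be the length of a taut curve from $x$ to $y$, and put $\rho(x)=\rho(o,x)$. Fix a ball $K=\{\rho\le\rho_0\}$ that contains $A$. A curve in $P\setminus K$ joining the two walls separates $K$ from infinity.

We use two standard facts about shortest curves in simple polygons~\cite{GHLST}, applied to the component of $o$ in the intersection of $P$ with a large square. First, taut curves between given points are unique. Second, each set $\{\rho\le n\}$ is covered by finitely many triangles in $P$ with disjoint interiors, each having an \emph{apex} $p\in\partial P$ such that the taut curve from $o$ to any point $x$ of the triangle is the taut curve to $p$ followed by the segment $[p,x]$. Let $e(x)=(x-p)/|x-p|$ be its final direction. The field $e$ is continuous in the interior of $P$, and at distance $s$ from $\partial P$ it turns at rate at most $1/s$.

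The \emph{sites of a curve} in $P$ are the lattice sites $v$ for which $v+[-\frac12,\frac12]^2$ meets the curve. They form a connected subset of $D$, and every lattice path that meets the curve contains one of them. In particular, $\rho(x,y)\le d(x,y)\le C\rho(x,y)$ for $x,y\in D$. Functions of sites are extended to $P$ by evaluating them at a nearest site.

Give the edges of $\Z^2$ independent mean one exponential weights $\tau$, and let $\tau(\Gamma)$ denote the total weight of a path $\Gamma$. Write $T(x,y)$ and $\Tb(x,y)$ for the least weight of a path from $x$ to $y$ in $D$ and in $\Z^2$, respectively, so that $T\ge\Tb$. Minimizing paths are called geodesics and are almost surely unique. The time constant $\mu(z)=\lim_k\Tb(0,kz)/k$ extends to a norm on $\R^2$. Kesten's concentration inequality~\cite{Kes93} and Alexander's bound on the mean~\cite{Ale97} (see also~\cite[Chapter~3]{ADH17}) give
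\begin{equation}\label{eq:conc}
\Pr\big(|\Tb(0,z)-\mu(z)|>|z|^{2/3}\big)\le C\exp(-c|z|^{1/6})\quad\text{for }z\in\Z^2.
\end{equation}

The result of~\cite{OAI26} is that $\mu$ is differentiable on $\R^2\setminus\{0\}$ and has a strictly convex unit ball. Differentiability implies that $\nabla\mu(y)$ is continuous and depends only on the direction of $y$. Moreover, for $y,z\ne0$ we have $\nabla\mu(y)\cdot z\le\mu(z)$, with equality if and only if $\nabla\mu(y)=\nabla\mu(z)$.

For large $n$, put
$$
r=n^{1/1000}\quad\text{and}\quad b=(\log n)^2.
$$
Let $\G_n$ be the event that the following hold for all $x\in\Z^2$ with $|x|\le n^2$:
\begin{itemize}
\item[(G1)] every edge at $x$ has weight at most $b$;
\item[(G2)] every path from $x$ with $k$ edges has weight at least $(k-b)/100$;
\item[(G3)] $|\Tb(x,y)-\mu(y-x)|\le|y-x|^{2/3}+r^{1/2}$ for all $y\in\Z^2$.
\end{itemize}
Union bounds show that $\Pr(\G_n)\to1$. For (G2), note that there are at most $4^k$ paths, each of which has weight below $k/100$ with probability at most $(k/100)^k/k!\le30^{-k}$. For (G3), use~\eqref{eq:conc} when $|y-x|>r^{1/3}$, and bound the individual weights by $b$ otherwise. All sites that enter our estimates lie within distance $Cn^{3/2}$ of the origin, so (G1)--(G3) will be applicable to them.

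\begin{lma}\label{lma:convex}
Fix $\alpha>0$. For large $n$, the following holds on $\G_n$. Suppose that $r\le\ell\le n^{3/2}$, and that $S\subset P$ is a convex set within distance $2n$ of the origin, which has diameter at most $2\ell$ and contains a disc of radius $\alpha\ell$. Then
$$
|T(y,z)-\mu(z-y)|\le\ell^{9/10}\quad\text{for all }y,z\in S.
$$
\end{lma}

\begin{proof}
The lower bound on $T$ follows from (G3). For the upper bound, move $y$ and $z$ a fraction $\ell^{-1/5}$ of the way to the center of the disc, obtaining $y'$ and $z'$. Every point of $[y',z']$ is at distance at least $\alpha\ell^{4/5}$ from $\partial S$. Divide $[y',z']$ into at most $C\ell^{1/4}$ pieces of length at most $\ell^{3/4}$. By (G2) and (G3), the $\Tb$-geodesic between the ends of a piece has at most $C\ell^{3/4}$ edges, and therefore lies in $D$. Summing (G3) over the pieces gives $T(y',z')\le\mu(z'-y')+C\ell^{3/4}$. Finally, (G1) bounds $T(y,y')+T(z',z)$ by $Cb\ell^{4/5}$.
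\end{proof}

We construct the two-type process from the weights in the usual way. An edge $f$ is examined when its first endpoint becomes infected. It transmits that infection after time $\tau(f)$ if the type is~1, and after time $\tau(f)/\lambda$ if the type is~2. Each site is thus reached along an \emph{infection path} from $A$, all of whose sites have the same type. Let $t(x)$ be the time at which $x$ is infected, and define
$$
u(x)=T(A_1,x)\quad\text{and}\quad L(x)=u(x)-t(x).
$$
The quantity $L(x)$ is the lead at $x$. Clearly $t(y)\le t(x)+T(x,y)$, and so $L\ge0$. The infection path of a type~1 site $x$ has weight $t(x)$, whence $L(x)=0$. Thus
\begin{equation}\label{eq:lead}
|L(x)-L(y)|\le2T(x,y),\qquad\text{and}\qquad L(x)>0\ \Rightarrow\ x\text{ has type 2}.
\end{equation}
Applying this along the geodesic from $x$ to $y$, we also find that
\begin{equation}\label{eq:fast}
L(x)>2T(x,y)\ \Rightarrow\ t(y)\le t(x)+T(x,y)/\lambda.
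\end{equation}

\section{A one-type lemma}

The lemma in this section gives step~(i). We have no global approximation of $u$, since a geodesic may pass through many narrow parts of $D$. Instead, we study the part of the geodesic that is visible from its endpoint.

\begin{lma}\label{lma:onetype}
For every $\lambda>1$ there is $\eps\in(0,1/10)$ such that, for large $n$, the following holds on $\G_n$. Suppose that $\sqrt n\le\rho(x)\le n$ and that $P$ contains the disc of radius $2r$ about $x$. If $\eps r/2\le|z|\le\eps r$ and $z$ makes an angle of at most $2\eps$ with $e(x)$, then
$$
u(x)-u(x-z)\ge T(x-z,x)/\lambda.
$$
\end{lma}

\begin{proof}
Choose $\delta>0$ so that $4\delta|z|\le(1-1/\lambda)\mu(z)$ for all $z$. Choose $\eps$ so that the values of $\nabla\mu$ at two vectors making an angle of at most $2\eps$ differ by at most $\delta$.

As $y$ turns once around the origin, $\nabla\mu(y)$ moves continuously and monotonically once around the dual unit sphere. Given an even $M>1000$, we may therefore divide the plane into closed cones $C_1,\dots,C_M$, in cyclic order, such that the argument of $\nabla\mu$ runs through $[2\pi(i-1)/M,2\pi i/M]$ on $C_i$. Their angles lie in $(0,\pi)$, because $\nabla\mu(-y)=-\nabla\mu(y)$. Fix $M$ so large that $\nabla\mu$ varies by at most $\delta$ over any $700$ consecutive cones. By compactness, for distinct non-adjacent cones we have
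\begin{equation}\label{eq:gap}
\nabla\mu(y)\cdot y'\le\mu(y')-c|y'|\quad\text{for }y\in C_i\setminus\{0\}\text{ and }y'\in C_j.
\end{equation}

Let $Q$ be the geodesic from $A_1$ to the site nearest $x$. By (G1) and (G2), it has at most $Cbn$ edges. The set $K$ is disjoint from the disc of radius $2r$ about $x$, since $\rho(x)\ge\sqrt n$. Let $y_*$ be the first point of $Q$, viewed as a curve, at distance $r$ from $x$, and let $Q_*$ be the part of $Q$ up to $y_*$. We aim to show that
\begin{equation}\label{eq:dir}
|\nabla\mu(x-y_*)-\nabla\mu(e(x))|\le\delta.
\end{equation}

Let $\ell_i\in[r,\infty]$ be the distance from $x$ to $Q_*\cap(x-C_i)$. If it is finite, let $y_i$ be a point attaining it. Call $i$ \emph{visible} if $\ell_i<\infty$ and $P$ contains the sector $\{y\in x-C_i:|y-x|\le\ell_i\}$.

Suppose that $i$ and $j$ are visible, distinct and non-adjacent, with $y_i$ preceding $y_j$ on $Q$. Put $\ell=\max\{\ell_i,\ell_j\}$. We have $T(y_i,x)=T(y_i,y_j)+T(y_j,x)$. Bounding the left side by Lemma~\ref{lma:convex} and the right side by (G3), we obtain
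$$
\mu(y_j-y_i)+\mu(x-y_j)\le\mu(x-y_i)+3\ell^{9/10}.
$$
On the other hand,~\eqref{eq:gap} gives
$$
\mu(x-y_i)=\nabla\mu(x-y_i)\cdot(x-y_i)\le\mu(y_j-y_i)+\mu(x-y_j)-c\ell_j.
$$
Hence $\min\{\ell_i,\ell_j\}\le\ell^{19/20}$ for large $n$. Finite values of $\ell_i$ lie between $n^{1/1000}$ and $n^{3/2}$, so at most $144$ visible indices have the same parity. Furthermore, $K$ subtends an angle $O(1/r)$ at $x$, and so meets at most two of the cones $x-C_i$. Thus, for all but at most $290$ indices $i$, the index $i$ is not visible and $x-C_i$ misses $K$. For every such $i$, the cone $x-C_i$ contains a ray from $x$ that avoids $Q_*\cup K$ until it first hits $\partial P$, or forever if it never does.

Let $e(x)\in C_{i_0}$. Choose one such ray with index between $i_0+2$ and $i_0+302$, and another with index between $i_0-302$ and $i_0-2$, counting modulo $M$. Stop them at $\partial P$, and let $V$ be their union. Each end of $V$ is on $\partial P$ or at infinity, so the two sides of $V$ belong to different components of $P\setminus V$. The taut curve from $o$ to $x$ meets $V$ only at $x$. Indeed, by uniqueness it would otherwise end with a segment of one of the rays, and neither ray has direction $-e(x)$. Consequently $o$ lies in the component that contains the direction $-e(x)$ at $x$. The connected set $Q_*\cup K$ contains $o$ and avoids $V$, so $y_*$ lies in this component too. Since $|y_*-x|=r$, it follows that $x-y_*$ lies in one of the cones $C_{i_0-302},\dots,C_{i_0+302}$. This proves~\eqref{eq:dir}.

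Write $a=x-y_*$. We have $u(x)=u(y_*)+T(y_*,x)$ and $u(x-z)\le u(y_*)+T(y_*,x-z)$. Lemma~\ref{lma:convex}, applied to the disc of radius $r$ about $x$, and the convexity of $\mu$ yield
$$
u(x)-u(x-z)\ge\mu(a)-\mu(a-z)-2r^{9/10}\ge\nabla\mu(a-z)\cdot z-2r^{9/10}.
$$
By the choice of $\eps$ and~\eqref{eq:dir}, we have $|\nabla\mu(a-z)-\nabla\mu(z)|\le3\delta$. The right side is therefore at least
$$
\mu(z)-3\delta|z|-2r^{9/10}\ge\mu(z)/\lambda+\delta\eps r/2-2r^{9/10}.
$$
Since $T(x-z,x)\le\mu(z)+r^{9/10}$, the lemma follows.
\end{proof}

\section{A geometric lemma}

Step~(ii) is deterministic, and it is the only place where~\eqref{eq:wind} is used. In a half-plane, the curves we need are logarithmic spirals about $o$. In general we obtain them as level curves of a weighted length.

\begin{lma}\label{lma:curves}
Let $\eps\in(0,1/10)$. There are arbitrarily large $n$ for which the following holds for each of the two walls. There are at least $n^{9/10}$ continuously differentiable arcs, running through the interior of $P$ from the other wall to the given one, such that
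\begin{itemize}
\item[(a)] they lie in $\{\sqrt n\le\rho\le n\}$, at mutual $\rho$-distance at least $n^{1/20}$;
\item[(b)] at each interior point $x$ of an arc, its forward tangent makes the angle $\eps$ with $e(x)$.
\end{itemize}
\end{lma}

\begin{proof}
Put $\kappa=\cot\eps$ and $\Lambda=\exp\big(\kappa(w(n+|o|)+\pi)\big)$. By~\eqref{eq:wind}, there are arbitrarily large $n$ with $\Lambda\le n^{1/50}$. We construct arcs from $\partial_+$ to $\partial_-$. The other family is obtained by reflection.

For $x\in P\setminus\{o\}$, let $\theta_x(s)$ be the direction of the taut curve from $o$ to $x$ at arc length $s$. We take its initial value in $[0,\pi]$, measured from the oriented side containing $o$, and add the signed turning angles along the curve. Let $\theta(x)$ be the final value. Define $H(o)=0$ and
$$
H(x)=\int_0^{\rho(x)}\exp(-\kappa\theta_x(s))\,ds.
$$
On a triangle with apex $p$ we have $H(x)=H(p)+|x-p|\exp(-\kappa\theta(x))$, where $\theta(x)$ differs by a constant from a continuous branch of the argument of $x-p$. Hence $H$ is continuous on $P$ and
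\begin{equation}\label{eq:grad}
\nabla H=\exp(-\kappa\theta)\,(e-\kappa e^\perp),
\end{equation}
where $e^\perp$ is $e$ rotated by $\pi/2$. The functions $\theta$ and $e$ agree across common sides of triangles, so $H$ is continuously differentiable in the interior of $P$.

On $\{\rho\le n\}$ we have $\rho/\Lambda\le H\le\Lambda\rho$ and $|\nabla H|\le(1+\kappa)\Lambda$. Elsewhere $H\ge n/\Lambda$, since $H$ increases along taut curves from $o$. Thus, for $h$ between $n/(3\Lambda)$ and $2n/(3\Lambda)$, the level set $\{H=h\}$ lies in $\{\sqrt n\le\rho\le2n/3\}$. Discard the finitely many $h$ that are values of $H$ at vertices of triangles, or critical values of its restrictions to their sides. For the remaining $h$, the level set is a compact curve that is transversal to $\partial P$. Orient it so that $\{H<h\}$ lies to the left. By~\eqref{eq:grad}, its tangent points in the direction of $\kappa e+e^\perp$, which gives~(b). In particular $\rho$ increases along it. It therefore has no closed components, and consists of finitely many arcs with ends on $\partial P$.

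Now follow $\partial_+$ away from $o$. An arc starts whenever $H$ crosses $h$ upwards, and an arc ends whenever $H$ crosses $h$ downwards. Since $H$ begins at $0$ and eventually exceeds $h$, more arcs start on $\partial_+$ than end there. At least one arc must therefore run from $\partial_+$ to $\partial_-$.

Arcs whose levels differ by more than $(1+\kappa)\Lambda n^{1/20}$ are at $\rho$-distance at least $n^{1/20}$. There is room for $cn^{19/20}/\Lambda^2\ge n^{9/10}$ such levels.
\end{proof}

From here until the treatment of $\lambda=1$, we fix $\lambda>1$ and take $\eps$ from Lemma~\ref{lma:onetype}. We let $n$ tend to infinity through the values given by Lemma~\ref{lma:curves}.

The arcs may come close to the walls, where Lemma~\ref{lma:onetype} does not apply, so we shorten them. Stop each arc when it first comes within $\rho$-distance $2r$ of the wall on which it ends. Then delete the part before its last visit to within $\rho$-distance $2r$ of the other wall. Call what remains the \emph{core}. Unless the core is a single point, $P$ contains the disc of radius $2r$ about each of its points. Join the two ends of the core to the respective walls by curves of length at most $2r$. We call the result a \emph{barrier aimed at} the wall on which it ends.

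Every infinite lattice path from $A$ contains a site of every barrier. The sites of barriers satisfy $\sqrt n/2\le\rho\le2n$, and sites of distinct barriers aimed at the same wall are at graph distance greater than $r$.

\section{A two-type lemma}

Let $F$ be the event that type~2 survives. Let $E_n$ be the event that there is a path of type~2 sites, disjoint from $K$, which joins a site of a barrier aimed at $\partial_+$ to a site of a barrier aimed at $\partial_-$, both of these sites having lead at least $r^2$.

\begin{lma}\label{lma:twotype}
We have $\Pr(F\setminus E_n)\to0$.
\end{lma}

\begin{proof}
Following the scheme of~\cite{AEK26}, we couple the process with a slowed version that has nearly the same law. Put
$$
R=r^3,\qquad m=n^{11/10},\qquad\beta=n^{-3/5}.
$$
The slowed process evolves like the original one, except that certain type~2 sites are \emph{marked} at the moment they are infected. The edges examined from a marked site have their weights multiplied by $1+\beta$. Write $t'(x)$ for the infection times of the slowed process, and $I_s=\{x:t'(x)\le s\}$. A site $v$ that receives type~2 at a time $s\in(0,n^{101/100}]$ is a \emph{candidate} if the following two conditions hold.
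\begin{itemize}
\item[(M1)] Some type~1 site in $I_s$ is within graph distance $R$ of $v$.
\item[(M2)] There is an infinite path from $v$, with no other site in $I_s$, all of whose sites $y$ with $d(y,v)>R^2$ satisfy $d(y,I_s)>2R$.
\end{itemize}
Both conditions are determined by the history up to time $s$. The first $\lfloor m\rfloor$ candidates are marked.

Let $\tau'$ denote the modified weights, so that the slowed process is the usual process driven by $\tau'$. Given the previously examined edges, each newly examined weight $\tau'(f)$ is exponential with mean $1$ or $1+\beta$, and the latter occurs at most $4m$ times. By the chain rule, the relative entropy of the law of $\tau'$ with respect to that of $\tau$ is at most $4m(\beta-\log(1+\beta))\le2m\beta^2$. Let $F'$ be the event that type~2 survives in the slowed process. Pinsker's inequality gives
\begin{equation}\label{eq:TV}
|\Pr(F')-\Pr(F)|\le\beta\sqrt m\to0.
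\end{equation}
It therefore suffices to show that, for large $n$ and up to a null set,
\begin{equation}\label{eq:incl}
F'\cap\G_n\subset F\cap E_n.
\end{equation}

Assume that $\G_n$ occurs. We keep the notation $T$, $u$, $t$ and $L$ for quantities defined by $\tau$. In the slowed process an edge $f$ transmits in a time between $\tau(f)/\lambda$ and $\tau(f)$, and from a type~2 site in time at most $\tau(f)/\lambda'$, where $\lambda'=(1+\lambda)/2$. As before, $t'(y)\le t'(x)+T(x,y)$ and $t'\le u$, and $t'=u$ at the type~1 sites of the slowed process.

\medskip\noindent
\emph{All candidates are marked.} For each candidate $v$, choose a type~1 site as in (M1). Associate to $v$ the pair in $A_2\times A_1$ formed by the starting points of the infection paths to $v$ and to that site. Suppose that $v_1,v_2,v_3$ are candidates with the same pair, infected during an interval $[s,s+1]$. Suppose also that they are at distance greater than $R$ from $A$, and greater than $R^3$ from each other. Let $\xi_i$ and $\zeta_i$ be the type~2 and type~1 infection paths associated with $v_i$. Let $\eta_i$ be the path in (M2), and $B_i$ the ball of radius $R$ about $v_i$ in $D$.

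For $j\ne i$, the paths $\xi_j$ and $\zeta_j$ stay at distance greater than $R^2$ from $v_i$. To see this, note that a site $z$ with $d(z,v_i)\le R^2$ has $t'(z)\ge s-bR^2$, by (G1). If $z$ were on one of these paths, then the rest of that path would have weight at most $\lambda(bR^2+1)$. By (G2) it would have at most $CbR^2$ edges, contradicting $d(v_i,v_j)>R^3$.

By (G2), every site of $I_{s+1}$ is within distance $R$ of $I_s$. So for $j\ne i$, the set $\xi_j\cup\zeta_j\cup B_j$ lies within distance $2R$ of $I_s$, and at distance greater than $R^2$ from $v_i$. By (M2), it is disjoint from $\eta_i$. Also, $\eta_i$ meets $\xi_i\cup\zeta_i$ only at $v_i$.

Let $X$ be the union of the three paths $\xi_i$, each stopped just before it enters $B_i$. Define $Y$ in the same way from the paths $\zeta_i$. Let $Z$ be the infinite component that remains when $X$, $Y$ and the three balls are removed from $D$. It contains the part of each $\eta_i$ after its last visit to $B_i$. The six sets $X,Y,Z,B_1,B_2,B_3$ are disjoint and connected, and each of the first three is adjacent to each of the last three. This is a $K_{3,3}$ minor of a planar graph, which is impossible.

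It follows that the candidates infected during any unit time interval are covered by the $R$-neighborhood of $A$ together with $2|A_1||A_2|$ balls of radius $R^3$. Their total number is at most $CR^6n^{101/100}<m$.

\medskip\noindent
\emph{Comparison along a surviving path.} On $F'$, the slowed process has an infinite type~2 infection path $\gamma=(x_0,x_1,\dots)$ from $A_2$. Let $s_i$ be the $\tau$-weight of its first $i$ edges, divided by $\lambda$. Then $s_i\le t'(x_i)\le u(x_i)$. Almost surely $s_i\ne u(x_i)$, since the weights are continuous and $\lambda\ne1$. By induction and~\eqref{eq:lead}, each $x_i$ has type~2 in the original process, and $t(x_i)\le s_i$. Thus $F$ occurs, and
\begin{equation}\label{eq:gain}
L(x_i)\ge u(x_i)-t'(x_i)+\frac\beta\lambda\sum_{j<i:\ x_j\text{ marked}}\tau(x_j,x_{j+1}).
\end{equation}

We claim that $v\in\gamma$ is marked whenever $\sqrt n/3\le\rho(v)\le3n$ and $u(v)-t'(v)\le2r^2$. By (G1), we have $s:=t'(v)\le Cbn\le n^{101/100}$.

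To verify (M1), let $z$ be the first site of the geodesic from $A_1$ to $v$ that has type~2 in the slowed process. Type~2 crosses each later edge faster than $u$ increases, so all later sites of the geodesic have type~2 and
$$
u(v)-t'(v)\ge(1-1/\lambda')\,T(z,v).
$$
Hence $u(z)\ge u(v)-Cr^2$. Let $y$ be the last site of the geodesic with $u(y)<\min\{u(z),s\}$. It is a type~1 site of $I_s$, and $T(y,v)\le Cr^2+b$. By (G2), we get $d(y,v)\le R$.

For (M2), use the part of $\gamma$ from $v$ onwards. If a site $y$ of this part has $d(y,I_s)\le2R$, then $t'(y)\le s+2bR$. By (G2), there are then at most $CbR\le R^2$ edges of $\gamma$ between $v$ and $y$. So $v$ is a candidate, and the claim follows.

\medskip\noindent
\emph{Finding a site with a large lead.} Fix a wall. Let $z_1,\dots,z_N$ be the first visits of $\gamma$ to the site sets of the $N\ge n^{9/10}$ barriers aimed at it, in order of appearance. Suppose that $L(z_k)<r^2$ for all $k$. Then $u(z_k)-t'(z_k)<r^2$ by~\eqref{eq:gain}. On the segment of $\lfloor r\rfloor$ edges of $\gamma$ that starts at $z_k$, (G1) gives $u-t'\le r^2+br\le2r^2$. By the claim, all sites of this segment are marked. The $N$ segments are disjoint, and each has weight at least $1$ by (G2). Now~\eqref{eq:gain} gives
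$$
L(z_N)\ge\beta(N-1)/\lambda\ge cn^{3/10}>r^2,
$$
which is a contradiction.

Thus, for each wall, $\gamma$ contains a site with lead at least $r^2$ on a barrier aimed at that wall. By (G2), these two sites have $t'\ge c\sqrt n$, and hence so do all sites of $\gamma$ between them. By (G1), sites within $\rho$-distance $1$ of $K$ have $t'\le Cb$. The part of $\gamma$ between the two sites therefore avoids $K$. So $E_n$ occurs, which proves~\eqref{eq:incl}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with $\lambda=1$, where a site receives the type of the initial set that is nearer in the metric $T$. We use the following theorem of Damron and Hanson~\cite{DH17}, whose hypotheses hold in every direction by~\cite{OAI26}. For each fixed direction, almost surely every site of $\Z^2$ is the start of an infinite $\Tb$-geodesic with that asymptotic direction, and any two of these geodesics coalesce. The rest is a local modification in the spirit of~\cite{DH06a}.

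\begin{proof}[Proof of Theorem~\ref{thm:main} for $\lambda=1$]
Let $g_1$ and $g_2$ be such geodesics from the origin, with distinct directions in the interior of the wedge. Choose a tail $h_i$ of $g_i$ that lies in $D\setminus A$ and avoids the other geodesic. Let $\xi_1$ and $\xi_2$ be the paths in the definition of fertility, with starting points $a_1$ and $a_2$.

Since $D$ is one-ended, each $\xi_i$ is joined to each $h_j$ by two disjoint finite paths in $D\setminus A$. Form a finite graph from these eight paths and initial segments of $\xi_1$ and $\xi_2$ containing their starting points. Choose $q_j\in h_j$ beyond the last visit of $h_j$ to this graph, and add the part of $h_j$ up to $q_j$. No single vertex separates $\{a_1,a_2\}$ from $\{q_1,q_2\}$ in the resulting graph. By Menger's theorem, after relabeling $g_1$ and $g_2$ if necessary, there are disjoint paths $\pi_i$ from $a_i$ to $q_i$. They avoid the rest of $A$ and the continuations of $g_1,g_2$ beyond $q_1,q_2$.

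Let $\{i,j\}=\{1,2\}$. As $y$ moves along $g_i$, the quantity
$$
\Tb(0,q_j)+\Tb(q_j,y)-\Tb(0,y)
$$
is non-increasing. It is eventually constant, because the geodesic from $q_j$ in the direction of $g_i$ coalesces with $g_i$. It is positive, because finite geodesics are unique and $q_j\notin g_i$. Hence it is bounded away from zero.

Let $D'$ be obtained from $D$ by deleting $A\cup\pi_1\cup\pi_2$, except for $q_1$ and $q_2$. Write $T'\ge\Tb$ for passage times in $D'$. By countability, we can fix deterministic $\pi_i$ and $q_i$, and rationals $0<\delta<s_1,s_2<M$, such that the following event has positive probability. (Take $s_i$ close to $\Tb(0,q_i)$.)
\begin{itemize}
\item For $\{i,j\}=\{1,2\}$, there are infinitely many $y\in D'$ with
$$
s_i+T'(q_i,y)+2\delta<s_j+T'(q_j,y).
$$
\item Every $v\in D'$ that has a neighbor in $D\setminus D'$, and is connected in $D'$ to $q_1$ or $q_2$, satisfies $\min_i\{s_i+T'(q_i,v)\}+\delta<M$.
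\end{itemize}
This event depends only on edges of $D'$. Independently, with positive probability, $|\tau(\pi_i)-s_i|<\delta$ for $i=1,2$, and all other edges of $D$ with an endpoint outside $D'$ have weight greater than $M$.

Suppose that both events occur, and let $y$ be as in the first condition. The geodesic from $A$ to $y$ uses none of the latter edges, as one sees by applying the second condition at its last entry into $D'$. It thus consists of $\pi_1$ or $\pi_2$ followed by a path in $D'$. By the first condition it starts with $\pi_i$, so $y$ has type $i$. Both types therefore survive.
\end{proof}

We return to $\lambda>1$. The last lemma shows that type~2 can use a lead to reach the boundary.

\begin{lma}\label{lma:launch}
For large $n$, the following holds on $\G_n$. If a site $x$ of a barrier has $L(x)\ge r^2$, then $x$ is joined to the wall at which the barrier is aimed by a curve in $P\setminus K$ whose sites all have type~2.
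\end{lma}

\begin{proof}
Join $x$ to a point $y_0$ of the core by a curve of length at most $3r$. From there, follow the barrier forward to the wall. This curve avoids $K$. Let $y_0,y_1,\dots,y_k$ be points of the core spaced by arc length $\eps r$, with $y_k$ within arc length $\eps r$ of the end of the core.

By~\eqref{eq:lead} and (G1), we have $L(y_0)\ge r^2-Cbr\ge r^2/2$. Between $y_{i-1}$ and $y_i$ the core is at distance at least $2r$ from $\partial P$, so $e$ turns by less than $\eps$. Hence $y_i-y_{i-1}$ makes an angle of at most $2\eps$ with $e(y_i)$, and its length lies between $\eps r/2$ and $\eps r$. If $L(y_{i-1})\ge r^2/2$, then~\eqref{eq:fast} and Lemma~\ref{lma:onetype} give
$$
t(y_i)-t(y_{i-1})\le T(y_{i-1},y_i)/\lambda\le u(y_i)-u(y_{i-1}).
$$
That is, $L(y_i)\ge L(y_{i-1})$. By induction, $L(y_i)\ge r^2/2$ for all $i$. Every site of the curve is within graph distance $Cr$ of some $y_i$, and so has lead at least $r^2/2-Cbr>0$. By~\eqref{eq:lead}, it has type~2.
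\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\lambda>1$]
On $E_n\cap\G_n$, apply Lemma~\ref{lma:launch} at both ends of the path in the definition of $E_n$. This produces a curve in $P\setminus K$ that joins the two walls and whose sites all have type~2. Every infinite path from $A_1$ contains one of these sites, so type~1 does not survive. Consequently
$$
\Pr(\coex)\le\Pr(F\setminus E_n)+\Pr(\G_n^c),
$$
and the right side tends to zero by Lemma~\ref{lma:twotype}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH20} D.~Ahlberg, M.~Deijfen and C.~Hoffman. The two-type Richardson model in the half-plane. \emph{Ann. Appl. Probab.} 30 (2020), 2261--2273.

\bibitem{Ale97} K.~S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25 (1997), 30--55.

\bibitem{AEK26} G.~Amir, D.~Elboim and G.~Kozma. No coexistence in the two-type Richardson model when one side is stronger than the other. arXiv:2611.30382, 2026.

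\bibitem{ADH17} A.~Auffinger, M.~Damron and J.~Hanson. \emph{50 Years of First-Passage Percolation}. American Mathematical Society, 2017.

\bibitem{BS12} N.~D. Blair-Stahn. \emph{A Geometric Perspective on First-Passage Competition}. PhD thesis, arXiv:1212.6254.

\bibitem{DH17} M.~Damron and J.~Hanson. Bigeodesics in first-passage percolation. \emph{Comm. Math. Phys.} 349 (2017), 753--776.

\bibitem{DH06a} M.~Deijfen and O.~H\"aggstr\"om. The initial configuration is irrelevant for the possibility of mutual unbounded growth in the two-type Richardson model. \emph{Combin. Probab. Comput.} 15 (2006), 345--353.

\bibitem{DH06b} M.~Deijfen and O.~H\"aggstr\"om. Nonmonotonic coexistence regions for the two-type Richardson model on graphs. \emph{Electron. J. Probab.} 11 (2006), 331--344.

\bibitem{GM05} O.~Garet and R.~Marchand. Coexistence in two-type first-passage percolation models. \emph{Ann. Appl. Probab.} 15 (2005), 298--330.

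\bibitem{GHLST} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir and R.~E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica} 2 (1987), 209--233.

\bibitem{HP98} O.~H\"aggstr\"om and R.~Pemantle. First passage percolation and a model for competing spatial growth. \emph{J. Appl. Probab.} 35 (1998), 683--692.

\bibitem{HP00} O.~H\"aggstr\"om and R.~Pemantle. Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. \emph{Stochastic Process. Appl.} 90 (2000), 207--222.

\bibitem{Hof05} C.~Hoffman. Coexistence for Richardson type competing spatial growth models. \emph{Ann. Appl. Probab.} 15 (2005), 739--747.

\bibitem{Kes93} H.~Kesten. On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} 3 (1993), 296--338.

\bibitem{New95} C.~M. Newman. A surface view of first-passage percolation. In \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, 1017--1023. Birkh\"auser, 1995.

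\bibitem{OAI26} OpenAI. Strict convexity and differentiability of the planar exponential first-passage limit shape. Preprint, \texttt{github.com/openai/math}, 2026.

\end{thebibliography}

\end{document}
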